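\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\keywords{Marstrand projection theorem, affine Grassmannian, Riesz energy}
\subjclass[2020]{28A75, 28A78}

\title{A short proof of the Marstrand projection theorem for lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<k<n$. Gan found the sharp lower bound for the Hausdorff dimension of the projection of a Borel set of lines in $\R^n$ to a typical $k$-dimensional subspace. We give a short, self-contained proof. Once one direction of the subspace is frozen, projecting lines is the linear map $(x,y)\mapsto(P_Wx,P_Wy)$. The bound then follows from one elementary integral over the Grassmannian, used once in physical space and once in frequency space.
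\end{abstract}

\maketitle

\section{Introduction}

Throughout, $1<k<n$ are integers and $\dim$ means Hausdorff dimension. We write $G(k,n)$ for the Grassmannian of $k$-dimensional subspaces of $\R^n$, with its rotation-invariant probability measure, and $A(1,n)$ for the manifold of affine lines in $\R^n$. The symbols $G(j,V)$ and $A(1,V)$ denote the same objects inside a subspace $V$. The orthogonal projection $P_V$ sends a line to a line or to a point, so it induces a map
\[ \pi_V:A(1,n)\to A(1,V)\sqcup V,\qquad \pi_V(\ell)=P_V(\ell). \]

By the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat75}, a Borel set $A\subset\R^n$ satisfies $\dim P_V(A)=\min\{\dim A,k\}$ for a.e.\ $V\in G(k,n)$. Sets of lines can lose more dimension than this formula suggests, because concurrent lines remain concurrent in every projection. Gan \cite{Gan} measured the worst case as follows.

\begin{definition}
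For $0\le a\le 2(n-1)$, let
\[ S(a):=\inf_{\bA}\ \esssup_{V\in G(k,n)}\dim\pi_V(\bA), \]
where $\bA$ runs over the Borel subsets of $A(1,n)$ of dimension $a$.
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{Gan}.

\begin{theorem}[Gan]\label{main}
We have $S(a)=\sigma(a)$, where
\[ \sigma(a):=\begin{cases}\min\{a,\,k-1\}, & 0\le a\le n-1,\\
\min\{a-(n-k),\,2(k-1)\}, & n-1< a\le 2(n-1).\end{cases} \]
\end{theorem}

The theorem is the combination of two propositions.

\begin{proposition}\label{upper}
For each $a\in[0,2(n-1)]$ there is a Borel set $\bA\subset A(1,n)$ of dimension $a$ with $\dim\pi_V(\bA)\le\sigma(a)$ for all $V\in G(k,n)$.
\end{proposition}

\begin{proposition}\label{lower}
If $\bA\subset A(1,n)$ is a Borel set of dimension $a$, then $\dim\pi_V(\bA)\ge\sigma(a)$ for a.e.\ $V\in G(k,n)$.
\end{proposition}

Both proofs use the usual coordinates for lines. Given a unit vector $u\in\R^n$, put
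\[ \ell_u(x,y):=x+\R(u+y),\qquad x,y\in u^\perp. \]
Then $\ell_u$ is a diffeomorphism from $u^\perp\times u^\perp$ onto the open set of lines that are not orthogonal to $u$. The examples for Proposition \ref{upper} are Gan's, and we recall them at once.

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $u$ and choose Borel sets $X,Y\subset u^\perp$ as follows. If $a\le n-1$, take $X=\{0\}$ and $\dim Y=a$. Otherwise take $\dim X=a-(n-1)$ and $Y=u^\perp$. In both cases $\bA:=\ell_u(X\times Y)$ has dimension $a$.

Every element of $\pi_V(\bA)$ is a point of $P_V(X)$ or a line in $V$ through such a point. These lines lie in a smooth image of $X\times G(1,V)$. So $\dim\pi_V(\bA)\le\dim X+k-1$, which equals $k-1$ in the first case and $a-(n-k)$ in the second. Also $\dim\pi_V(\bA)\le a$, since $\dim X\le a$ and $\pi_V$ is smooth on the lines not orthogonal to $V$. Finally, the target of $\pi_V$ has dimension $\max\{2(k-1),k\}=2(k-1)$.
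\end{proof}

We will obtain Proposition \ref{lower} from a statement about linear maps. For a subspace $W\subset\R^m$, let
\[ \Pi_W(x,y):=(P_Wx,P_Wy),\qquad (x,y)\in\R^m\times\R^m. \]
Thus $\Pi_W$ is the orthogonal projection onto $W\times W$, and $\Pi_{W^\perp}$ is the complementary projection.

\begin{theorem}\label{linear}
Let $0<d<m$, and let $E\subset\R^m\times\R^m$ be a Borel set of dimension $a$. For a.e.\ $W\in G(d,m)$,
\begin{align}
\dim\Pi_W(E)&\ge\min\{a,\,d\},\label{kaufman}\\
\dim\Pi_W(E)&\ge\min\{a-(m-d),\,2d\}\qquad\text{if } a>m.\label{falconer}
\end{align}
\end{theorem}

\begin{remark}
We know of no earlier proof of Theorem \ref{main} other than the one in \cite{Gan}. That proof passes through two estimates for the dimension of the set of exceptional $V$. Both are first discretized at a scale $\delta$. One is then proved by counting incidences between tubes and slabs, and the other by the high-low method on $A(1,n)$. Those estimates give information beyond Theorem \ref{main}, and we neither use nor reprove them.

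The proof of \eqref{kaufman} is Kaufman's energy argument \cite{Kau}. Fourier-analytic bounds of the type \eqref{falconer} go back to Falconer \cite{Fal} and Peres and Schlag \cite{PS}. The work closest to Theorem \ref{linear} is due to Oberlin and Mattila. After a change of parametrization, \eqref{falconer} can be deduced from Oberlin's theorem on restricted families of projections \cite[Theorem 1.2]{Obe}, which is proved with a smooth cutoff and estimates on dyadic annuli. The case $m=2$, $d=1$ of Theorem \ref{linear} is contained in \cite[Theorem 3.1]{Mat22}.

The present note contributes two things. One is the observation that a chart chosen to depend on $V$ turns the problem for lines into the linear problem exactly. The other is a direct proof of \eqref{falconer}, in which a product of two Riesz kernels reduces it to the same integral as \eqref{kaufman}.
\end{remark}

Section \ref{sec2} recalls standard facts and estimates that integral. Section \ref{sec3} reduces Proposition \ref{lower} to Theorem \ref{linear}, whose two parts are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} is a supplement on planes of higher dimension.

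\section{Preliminaries}\label{sec2}

\subsection{Dimension and energy}
We use freely that $\dim$ is countably stable, that smooth maps do not increase it, and that $\dim(X\times\R^j)=\dim X+j$. The $s$-energy of a measure $\mu$ on $\R^N$ is
\[ I_s(\mu):=\iint|z-z'|^{-s}\,d\mu(z)\,d\mu(z'). \]
We need Frostman's lemma and its converse \cite[Chapter 8]{Mat95}. If $E\subset\R^N$ is Borel and $0<s<\dim E$, then $I_s(\mu)<\infty$ for some probability measure $\mu$ with compact support in $E$. Conversely, any set containing the support of such a measure has dimension at least $s$.

The notation $\lesssim$ hides a finite constant that depends only on the dimensions and exponents involved.

\subsection{An integral over the Grassmannian}
For $\beta=0$ the following bound is classical; see \cite[Chapter 3]{Mat95}.

\begin{lemma}\label{average}
Let $0\le\alpha<d$ and $0\le\beta<m-d$. For all nonzero $z\in\R^m\times\R^m$,
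\[ \int_{G(d,m)}|\Pi_Wz|^{-\alpha}\,|\Pi_{W^\perp}z|^{-\beta}\,dW\lesssim|z|^{-\alpha-\beta}. \]
\end{lemma}

\begin{proof}
For $x\in\R^m\setminus\{0\}$, let $F(x):=\int|P_Wx|^{-\alpha}|P_{W^\perp}x|^{-\beta}\,dW$. This function is radial and homogeneous, so $F(x)=C|x|^{-\alpha-\beta}$ for some $C\in(0,\infty]$. The constant is finite, because Tonelli's theorem gives
\[ \int_{|x|\le1}F(x)\,dx\le\int_{v\in\R^d,\,|v|\le1}|v|^{-\alpha}\,dv\int_{w\in\R^{m-d},\,|w|\le1}|w|^{-\beta}\,dw<\infty. \]
Now let $x$ be the longer of the two components of $z$. The integral in the lemma is at most $F(x)$, and $|x|\ge|z|/2$.
\end{proof}

\section{Theorem \ref{linear} implies Proposition \ref{lower}}\label{sec3}

We may assume that $a>0$. Frostman's lemma, applied in charts, gives a $\sigma$-compact subset of $\bA$ of dimension $a$, so we may also assume that $\bA$ is $\sigma$-compact. We will show that
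\[ f(V):=\dim\big(\pi_V(\bA)\cap A(1,V)\big)\ge\sigma(a)\qquad\text{for a.e. }V. \]

Choose a unit vector $u\in\R^n$ uniformly at random, then choose $W\in G(k-1,u^\perp)$ uniformly, and put $V=\R u\oplus W$. The law of $V$ is rotation invariant, so $V$ is uniform in $G(k,n)$. Since $P_Vu=u$ and $P_V=P_W$ on $u^\perp$, we have
\[ \pi_V\big(\ell_u(x,y)\big)=\ell_u(P_Wx,P_Wy). \]
Writing $E_u:=\ell_u^{-1}(\bA)$, we conclude that
\[ f(\R u\oplus W)\ge\dim\Pi_W(E_u). \]

Next, $\dim E_u=a$ for a.e.\ $u$. Indeed, no line is orthogonal to every vector of a basis $u_1,\dots,u_n$, so $a=\max_i\dim E_{u_i}$. Hence the vectors $u$ with $\dim E_u<a$ include no basis, and they all lie in one hyperplane.

For each $u$ with $\dim E_u=a$, apply Theorem \ref{linear} to $E_u$ with $m=n-1$ and $d=k-1$. It gives $f(\R u\oplus W)\ge\sigma(a)$ for a.e.\ $W$. Fubini's theorem finishes the proof.

The last step uses that $f$ is Borel, which is a routine check. The number $f(V)$ is the dimension of the section over $V$ of the $\sigma$-compact set
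\[ \{(V,\pi_V(\ell)):\ell\in\bA,\ \ell\not\perp V\}\subset G(k,n)\times A(1,n). \]
By countable stability, it is enough to treat the sections $K_V$ of a compact set $K$. An open cover of $K_V$ also covers all nearby sections, so the Hausdorff content $\cH^s_\infty(K_V)$ is upper semicontinuous in $V$. Therefore $\dim K_V=\inf\{s\in\mathbb Q_{>0}:\cH^s_\infty(K_V)=0\}$ is Borel. \qed

\section{Kaufman-type estimate}\label{sec4}

\begin{proof}[Proof of \eqref{kaufman}]
Let $0<s<\min\{a,d\}$, and take a probability measure $\mu$ with compact support in $E$ and $I_s(\mu)<\infty$. Write $\Pi_W\mu$ for its image under $\Pi_W$. Lemma \ref{average}, with $\alpha=s$ and $\beta=0$, gives
\[ \int I_s(\Pi_W\mu)\,dW=\iiint|\Pi_W(z-z')|^{-s}\,dW\,d\mu(z)\,d\mu(z')\lesssim I_s(\mu)<\infty. \]
So $\dim\Pi_W(E)\ge s$ for a.e.\ $W$. Let $s$ increase to $\min\{a,d\}$ along a sequence.
\end{proof}

\section{Falconer-type estimate}\label{sec5}

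We now need exponents $s$ between $d$ and $2d$, which Lemma \ref{average} does not allow. The Fourier transform will replace $s$ by $2d-s$, which it does allow.

\subsection{Energy with a product kernel}
Let $\wh\mu(\xi):=\int e^{-2\pi i\xi\cdot z}\,d\mu(z)$. For a compactly supported probability measure $\mu$ on $\R^N$ and $0<r<N$, one has the classical formula \cite[Theorem 3.10]{Mat15}
\begin{equation}\label{riesz}
I_r(\mu)=c(N,r)\int|\wh\mu(\xi)|^2\,|\xi|^{r-N}\,d\xi.
\end{equation}
The standard proof of \eqref{riesz} by superposing Gaussians works equally well with two kernels.

\begin{lemma}\label{product}
Let $\mu$ be as above, and let $P$ and $Q=\mathrm{Id}-P$ be orthogonal projections in $\R^N$ of ranks $N_1$ and $N_2$. If $0<s<N_1$ and $0<t<N_2$, then
\[ \iint\frac{d\mu(z)\,d\mu(z')}{|P(z-z')|^{s}\,|Q(z-z')|^{t}}=c\int\frac{|\wh\mu(\xi)|^2\,d\xi}{|P\xi|^{N_1-s}\,|Q\xi|^{N_2-t}}, \]
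where $c\in(0,\infty)$ depends only on $s,t,N_1,N_2$.
\end{lemma}

\begin{proof}
For $p,q>0$, Fourier inversion for a Gaussian gives
\begin{multline*}
\iint e^{-\pi p^2|P(z-z')|^2}e^{-\pi q^2|Q(z-z')|^2}\,d\mu(z)\,d\mu(z')\\
=p^{-N_1}q^{-N_2}\int|\wh\mu(\xi)|^2\,e^{-\pi|P\xi|^2/p^2}e^{-\pi|Q\xi|^2/q^2}\,d\xi.
\end{multline*}
Multiply by $p^{s-1}q^{t-1}$ and integrate over $p,q>0$. All integrands are nonnegative, so the order of integration is immaterial. It remains to use, in each of $p$ and $q$, the scaling identities
\[ \int_0^\infty p^{\gamma-1}e^{-\pi p^2\rho^2}\,dp=\int_0^\infty p^{-\gamma-1}e^{-\pi\rho^2/p^2}\,dp=c_\gamma\,\rho^{-\gamma}\qquad(\gamma>0,\ \rho\ge0).\qedhere \]
\end{proof}

\subsection{Proof of the Falconer-type estimate}
Suppose $a>m$, and fix any $s$ with
\[ d<s<\min\{a-(m-d),\,2d\}. \]
Choose $t$ with $m-d<t<2(m-d)$ and $s+t<a$. Then
\[ \alpha:=2d-s\in(0,d),\qquad\beta:=2(m-d)-t\in(0,m-d). \]
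Take a probability measure $\mu$ with compact support in $E$ and $I_{s+t}(\mu)<\infty$, and let $R$ be the diameter of its support. On the support we have $|\Pi_{W^\perp}(z-z')|\le R$, so Lemma \ref{product} gives
\[ I_s(\Pi_W\mu)\le R^t\iint\frac{d\mu(z)\,d\mu(z')}{|\Pi_W(z-z')|^{s}\,|\Pi_{W^\perp}(z-z')|^{t}}
=cR^t\int\frac{|\wh\mu(\xi)|^2\,d\xi}{|\Pi_W\xi|^{\alpha}\,|\Pi_{W^\perp}\xi|^{\beta}}. \]
Integrate in $W$. Since $\alpha+\beta=2m-(s+t)$, Lemma \ref{average} and \eqref{riesz} yield
\[ \int I_s(\Pi_W\mu)\,dW\lesssim R^t\int|\wh\mu(\xi)|^2\,|\xi|^{s+t-2m}\,d\xi\lesssim R^t\,I_{s+t}(\mu)<\infty. \]
So $\dim\Pi_W(E)\ge s$ for a.e.\ $W$. Letting $s$ increase to $\min\{a-(m-d),2d\}$ along a sequence proves \eqref{falconer}. This completes the proofs of Theorems \ref{linear} and \ref{main}. \qed

\section{Extension to \texorpdfstring{$A(l,n)$}{A(l,n)}}\label{sec6}

Let $A(l,n)$ be the manifold of affine $l$-planes in $\R^n$. In \cite[Section 6]{Gan}, Gan conjectures the analogue of Theorem \ref{main} for $A(l,n)$, and states without proof the lower bounds in the first and last of its $l+1$ ranges. Our argument gives these bounds, apart from the endpoint $a=l(n-l)$ when $l\ge2$. It does not reach the intermediate ranges.

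\begin{theorem}
Let $1\le l<k<n$, and let $\bA\subset A(l,n)$ be a Borel set of dimension $a$. For a.e.\ $V\in G(k,n)$, the $l$-planes of the form $P_V(L)$ with $L\in\bA$ make up a set of dimension at least $\min\{a,k-l\}$. If $a>l(n-l)$, this dimension is at least $\min\{a-l(n-k),(l+1)(k-l)\}$.
\end{theorem}

\begin{proof}
Put $m=n-l$ and $d=k-l$, and let $\Pi_W$ act by $P_W$ on each factor of $(\R^m)^{l+1}$. Lemma \ref{average} still holds, by passing to the longest component of $z$, and Section \ref{sec4} is unchanged. If $a>lm$, run the argument of Section \ref{sec5} with
\[ ld<s<\min\{a-l(m-d),(l+1)d\},\qquad l(m-d)<t<(l+1)(m-d), \]
and $s+t<a$. The exponents $\alpha=(l+1)d-s$ and $\beta=(l+1)(m-d)-t$ again lie in $(0,d)$ and $(0,m-d)$. This proves both bounds for $\dim\Pi_W(E)$ when $E\subset(\R^m)^{l+1}$ is a Borel set of dimension $a$.

In Section \ref{sec3}, replace $\R u$ by a uniformly random $U\in G(l,n)$ with an orthonormal basis $u_1,\dots,u_l$, and replace $\ell_u$ by the chart
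\[ (x,y_1,\dots,y_l)\mapsto x+\operatorname{span}(u_1+y_1,\dots,u_l+y_l),\qquad x,y_i\in U^\perp. \]
For $W\in G(d,U^\perp)$, projection to $U\oplus W$ is $\Pi_W$ in this chart. The only other point to check is that, for a.e.\ $U$, the chart meets $\bA$ in a set of dimension $a$. Given $b<a$, countable stability provides an $l$-plane $L$ all of whose neighborhoods meet $\bA$ in dimension greater than $b$. The chart is open, and it contains $L$ for a.e.\ $U$. Now let $b$ increase to $a$ along a sequence.
\end{proof}

\end{document}
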